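\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Fano varieties with canonical singularities and many vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

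\begin{abstract}
We find the largest dimension of the automorphism group, and the unique variety attaining it, for three classes of Fano varieties with canonical singularities: all threefolds, all Gorenstein fourfolds, and Gorenstein $\QQ$-factorial varieties of Picard number one in any dimension $n\geqslant 3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Consider a complex Fano variety $X$ of dimension $n$.\footnote{In this paper a Fano variety has canonical singularities by definition. It need not be Gorenstein or $\QQ$-factorial.} In low dimensions there are sharp bounds for its anticanonical degree:

\begin{theorem}[see \cite{Prokhorov}, \cite{JZZ}, \cite{BY}]
\label{theorem:degree}
If $n=3$, then $(-K_X)^3\leqslant 72$. If $n=4$ and $X$ is Gorenstein and $\QQ$-factorial with $\rho(X)=1$, then $(-K_X)^4\leqslant 3528$.
\end{theorem}

Both bounds are attained in the following series, which also maximizes the degree among toric Fano varieties (see \cite{Nill}, \cite{BKN}):

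\begin{example}
\label{example:sylvester}
Put $t_0:=1$, $s_j:=t_{j-1}+1$ and $t_j:=t_{j-1}s_j$. Then $(s_j)=(2,3,7,43,\ldots)$ is the Sylvester sequence, and $1/s_1+\ldots+1/s_j=1-1/t_j$. For $n\geqslant 3$ let
$$
P_n:=\PP(2t_{n-1}/s_1,\ldots,2t_{n-1}/s_{n-1},1,1).
$$
Every weight divides the sum of the weights, so $P_n$ is a Gorenstein Fano variety. Counting monomials gives $\dim\Aut(P_3)=20$ for $P_3=\PP(6,4,1,1)$. For $P_4=\PP(42,28,12,1,1)$ it gives $\dim\Aut(P_4)=188$ and $h^0(P_4,-K_{P_4})=680$.
\end{example}

We study the corresponding extremal problem for $\dim\Aut(X)=h^0(X,T_X)$. For Du Val del Pezzo surfaces and for smooth Fano threefolds, the maxima $8$ and $15$ can be read off from the classifications in \cite{ChP} and \cite{CPS}. For Fano manifolds of Picard number one there are bounds under assumptions on minimal rational curves (see \cite{HM}, \cite{FOX}). We know of no earlier sharp bound for singular Fano varieties of dimension at least three. Our result is the following:

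\begin{theorem}
\label{theorem:main}
Let $X$ be a Fano variety of dimension $n\geqslant 3$ which satisfies one of the following conditions:
\begin{enumerate}
\item\label{case-1} $n=3$;
\item\label{case-2} $n=4$ and $X$ is Gorenstein;
\item\label{case-3} $X$ is Gorenstein and $\QQ$-factorial, and $\rho(X)=1$.
\end{enumerate}
Then $\dim\Aut(X)\leqslant\dim\Aut(P_n)$, with equality iff $X\simeq P_n$. For $n\geqslant 4$ one also has $h^0(X,-K_X)\leqslant h^0(P_n,-K_{P_n})$.
\end{theorem}

So a Fano threefold of any Gorenstein index and any Picard number has at most $20$ linearly independent vector fields. A Gorenstein Fano fourfold of any Picard number has at most $188$, and it satisfies $h^0(X,-K_X)\leqslant 680$.

\begin{remark}
No bound exists for log terminal singularities, since $\dim\Aut(\PP(m,1,1,1))=9+\binom{m+2}{2}$ for $m\geqslant 2$. For $m=3$ this gives a Fano threefold which has degree $72$, like $P_3$, but only $19$ vector fields. We do not settle the problem for all non-Gorenstein $X$ when $n\geqslant 4$, nor for all Gorenstein $X$ when $n\geqslant 5$ (but see Remark~\ref{remark:conditional}).
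\end{remark}

As in \cite{Prokhorov} and \cite{JZZ}, we replace $X$ by birational models which are Mori fiber spaces (Section~\ref{section:preliminaries}). Sections are then counted by their jets, in terms of the Harder--Narasimhan slopes of the tangent sheaf (Section~\ref{section:jets}). For rank one sheaves this method is due to Lyu--Zhang \cite{LZ} and Bie--Yu \cite{BY}. We add a version for jets along the members of a pencil, which is exact on $P_n$. The slopes are bounded in Section~\ref{section:slopes}. Bie and Yu obtained such bounds for fourfolds as in \eqref{case-3}, and we extend their use of integrality on a leaf to all dimensions. In cases \eqref{case-1} and \eqref{case-2} our models need not be Gorenstein, and we run a log MMP on the leaf instead. Finally, Section~\ref{section:higher-rank} handles higher Picard number by averaging over several Mori fibrations, and Section~\ref{section:rank-one} handles Picard number one and the case of equality.

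\section{Notation and conventions}
\label{section:notation}

Our terminology for pairs and for the MMP follows \cite{KM} and \cite{Kollar-book}. The ground field is $\CC$. In addition:

\begin{itemize}

\item $T_Y$ is the reflexive tangent sheaf of a normal variety $Y$. A \emph{foliation} is a saturated subsheaf $\cF\subseteq T_Y$ closed under the Lie bracket, and $K_{\cF}:=-c_1(\cF)$. It is \emph{algebraic} if it is the sheaf of vector fields tangent to the fibers of a rational map. Algebraic foliations $\cF$ correspond bijectively, with inclusions reversed, to subfields $L(\cF)\supseteq\CC$ which are algebraically closed in $\CC(Y)$.

\smallskip

\item Let $Y$ be $\QQ$-factorial and projective. A curve class $\alpha$ is \emph{movable} if it is non-negative on all effective divisors. For a torsion-free sheaf $\cG$ we put $\deg_\alpha\cG:=c_1(\cG)\cdot\alpha$. The \emph{HN terms} of $\cG$ are the non-zero members of its Harder--Narasimhan filtration with respect to $\alpha$. The \emph{slopes} $\beta_1\geqslant\beta_2\geqslant\ldots$ of $\cG$ are those of the graded pieces, each repeated according to its rank. A subsheaf of rank $j$ has degree at most $\beta_1+\ldots+\beta_j$.

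\smallskip

\item For non-increasing real vectors $x,y$ with the same sum, $x\prec y$ means that $x_1+\ldots+x_j\leqslant y_1+\ldots+y_j$ for all $j$. In this case $x$ is a convex combination of permutations of $y$. Hence $\varphi(x)\leqslant\varphi(y)$ for every symmetric convex function $\varphi$.

\smallskip

\item We write $\{y\}$ for the fractional part of $y\in\mathbb{R}$ and put $y^+:=\max(y,0)$. For $x\in\mathbb{R}^j_{>0}$ we set
$$
N(x;y):=\sum_{a\in\ZZ^j_{\geqslant 0}}(1+y-a\cdot x)^+,\qquad N(x):=\sum_{i=1}^j N(x;x_i).
$$
Both functions are symmetric in $x$ and jointly convex in their arguments.

\end{itemize}

\section{Preliminaries}
\label{section:preliminaries}

Let $Y$ be a normal $\QQ$-factorial projective variety with a movable class $\alpha$. Reflexive tensor products and symmetric powers of semistable sheaves on $Y$ are semistable (see \cite{GKP}). We also rely on the next three results.

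\begin{theorem}[see {\cite[Theorems 1.1, 3.4]{CP}}]
\label{theorem:CP}
Let $\cF$ be a foliation on $Y$.
\begin{enumerate}
\item If all slopes of $\cF$ are positive, then $\cF$ is algebraic.
\item Let $\mu:W\to Y$ be a resolution on which $\cF$ is induced by a fibration with general fiber $V$. Let $\Theta$ be a $\QQ$-divisor on $W$ with snc support and coefficients in $[0,1]$. If $K_V+\Theta|_V$ is pseudo-effective, then so is $K_{\cF}+\mu_*\Theta$.
\end{enumerate}
\end{theorem}

In \cite{CP} the second statement is given for pseudo-effective $K_W+\Theta$, and only the horizontal part of $\Theta$ enters the conclusion. The above form follows by adding to $\Theta$ an arbitrarily small ample divisor and the pull-back of a sufficiently ample divisor on the base.

\begin{theorem}[see {\cite[Theorem 5.2]{Kawamata}}]
\label{theorem:elephant}
A Gorenstein Fano fourfold $X$ has a prime divisor $S\in|-K_X|$ such that $(X,S)$ is plt.
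\end{theorem}

\begin{theorem}[see {\cite[Section 5]{Kollar-gap}}]
\label{theorem:gap}
The log canonical threshold of an effective integral $\QQ$-Cartier divisor on a klt threefold does not lie in the interval $(41/42,1)$.
\end{theorem}

\begin{lemma}
\label{lemma:polygon}
Let $\cV$ be a foliation of rank $d$ with $\deg_\alpha\cV=1$ and slopes $\beta$. Every HN term $\cF$ of $\cV$ with positive slopes is an algebraic foliation. Let $y\in\mathbb{R}^d_{>0}$ be non-increasing with sum $1$. If $\deg_\alpha\cF\leqslant y_1+\ldots+y_{\rk\cF}$ for every such $\cF\ne\cV$, then $\beta\prec y$ and all $\beta_i$ are positive.
\end{lemma}

\begin{proof}
All slopes of $\wedge^2\cF$ exceed those of $\cV/\cF$. So the map $\wedge^2\cF\to\cV/\cF$ induced by the bracket vanishes, and Theorem~\ref{theorem:CP} applies. The largest HN term with positive slopes has degree at least $1$, and hence equals $\cV$ under our assumption. Thus the inequalities defining $\beta\prec y$ hold at the ranks of all HN terms. Between these ranks they hold by concavity.
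\end{proof}

Now let $X$ be a Fano variety. A \emph{model} of $X$ is a normal $\QQ$-factorial projective variety $Y$ with a birational map $X\dashrightarrow Y$ whose inverse contracts no divisor. For instance, a small $\QQ$-factorialization is a model. Reflexivity gives
\begin{equation}
\label{equation:inclusions}
H^0(X,T_X)\subseteq H^0(Y,T_Y),\qquad H^0(X,-mK_X)\subseteq H^0(Y,-mK_Y).
\end{equation}

\begin{lemma}
\label{lemma:model}
Let $m\geqslant 2$ be such that $-mK_X$ is very ample, and let $M_Y$ be the image on a model $Y$ of a general $M\in|-mK_X|$. Then $(Y,\frac1mM_Y)$ is canonical. In particular, $Y$ has canonical singularities. Moreover, $Y$ is of Fano type, and hence is a Mori dream space.
\end{lemma}

\begin{proof}
The pair $(X,\frac1mM)$ is canonical and $K_X+\frac1mM\sim_{\QQ}0$. So it has the same discrepancies as $(Y,\frac1mM_Y)$. As $M$ is not contracted, the latter pair is canonical. It is also klt, and $M_Y$ is big. Hence $Y$ is of Fano type and \cite[Corollary 1.3.2]{BCHM} applies.
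\end{proof}

Let $\pi:Y\to Z$ be a Mori fibration on a model, where $Z$ may be a point. Its \emph{vertical foliation} $\cV$ is given by $L(\cV)=\CC(Z)$. Its \emph{class} $\gamma$ is that of a general complete intersection curve in a general fiber, scaled so that $-K_Y\cdot\gamma=1$. This class is movable. The sheaf $T_Y/\cV$ is trivial along such a curve, and so $\deg_\gamma\cV=1$.

\begin{lemma}
\label{lemma:minimal}
Let $Y$ be a model with the least possible Picard number. Then every facet of the effective cone of $Y$ is cut out by the class $\gamma_i$ of a Mori fibration $Y_i\to Z_i$, where $Y_i$ is a small $\QQ$-factorial modification of $Y$.
\end{lemma}

\begin{proof}
The effective cone is the union of the Mori chambers of finitely many $\QQ$-factorial birational contractions of $Y$ (see \cite[Proposition 1.11]{HK}). All these contractions are small by the choice of $Y$, so the chambers are nef cones. A facet of the effective cone therefore contains a facet of the nef cone of some $Y_i$. The latter facet defines an elementary contraction of fiber type, which is $K$-negative because $-K_{Y_i}$ is big.
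\end{proof}

\section{Some auxiliary results about jets}
\label{section:jets}

In this section $Y$ is a model of a Fano variety of dimension $n\geqslant 3$, and $\alpha$ is a movable class with $-K_Y\cdot\alpha=1$. We assume that the slopes $\beta=(\beta_1,\ldots,\beta_n)$ of $T_Y$ are positive. The group $G:=\Aut^0(Y)$ is linear, with Lie algebra $H^0(Y,T_Y)$, and it preserves the HN terms of $T_Y$.

\begin{proposition}[cf. {\cite[Lemma 2.3]{LZ}, \cite[Section 3]{BY}}]
\label{proposition:jets}
The following hold:
\begin{enumerate}
\item $h^0(T_Y)\leqslant N(\lambda\beta)$ and $h^0(-K_Y)\leqslant N(\lambda\beta;\lambda)$ for every $\lambda>0$;
\item if $\beta_{n-1}>\beta_n$, then $h^0(T_Y)\leqslant 3+N(x)$ and $h^0(-K_Y)\leqslant N(x;\lambda)$, where $\lambda:=2/\beta_n$ and $x:=\lambda(\beta_1,\ldots,\beta_{n-1})$;
\item if $\beta_1>\ldots>\beta_n$ and $h^0(T_Y)=3+N(x)$, then $G$ is non-solvable and contains a torus of dimension $n$.
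\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cF$ be $T_Y$ in (1), and the HN term of rank $n-1$ in (2). Let $\cG$ be either $\cF$ or $\OO_Y(-K_Y)$. Sections of these sheaves, as well as all degrees, are unaffected by removing a subset of codimension two. So we may work where $Y$ is smooth and $\cF$ is a subbundle of $T_Y$.

We first construct a vector bundle $\cA$ with a map $\cA\to\cG$ such that
\begin{equation}
\label{equation:A}
h^0(\cG)\leqslant\rk\cA+\lambda\deg_\alpha\cA.
\end{equation}
In (1), take $\cA:=H^0(\cG)\otimes\OO_Y$. In (2), the foliation $\cF$ is algebraic by Lemma~\ref{lemma:polygon}. Since $H^1(\OO_Y)=0$, it is given by a map $p:Y\dashrightarrow\PP^1$ with irreducible general fiber, and we also remove the indeterminacy locus of $p$. The global sections of $p_*\cG$ generate a vector bundle $\cE=\bigoplus\OO_{\PP^1}(m_k)$ with all $m_k\geqslant0$. We have $h^0(\cG)=\sum(m_k+1)$. Put $\cA:=p^*\cE$. The inclusion $T_Y/\cF\subseteq p^*T_{\PP^1}$ gives $\deg_\alpha p^*\OO_{\PP^1}(1)\geqslant\beta_n/2=1/\lambda$, and \eqref{equation:A} follows.

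Taking jets of order $k-1$ along the leaves of $\cF$ defines an $\OO_Y$-linear map on $\cA$, because functions coming from $\PP^1$ are constant on the leaves. Let $\cA^k$ be its kernel, and let $\cA^0:=\cA$. Then
$$
\cA^k/\cA^{k+1}\subseteq\Sym^k\cF^*\otimes\cG.
$$
The fiber of $\cA$ at a general point is a space of sections of $\cG$ on the leaf through this point. Hence $\cA^k=0$ for $k\gg0$.

The sheaf $\Sym^k\cF^*\otimes\cG$ has a filtration with semistable quotients. Their slopes, counted with multiplicity, are the numbers $\sigma-\sum a_l\beta_l$, where $\sigma$ runs through the slopes of $\cG$, and $a\in\ZZ_{\geqslant0}^{\rk\cF}$ satisfies $\sum a_l=k$. So the degree of $\cA^k/\cA^{k+1}$ is at most the sum of $\rk(\cA^k/\cA^{k+1})$ of these numbers. Summing over $k$, we find a set $I$ of pairs $(\sigma,a)$ such that
\begin{equation}
\label{equation:selection}
h^0(\cG)\leqslant\sum_{(\sigma,a)\in I}\Big(1+\lambda\sigma-\lambda\sum a_l\beta_l\Big)\leqslant\sum_{(\sigma,a)}\Big(1+\lambda\sigma-\lambda\sum a_l\beta_l\Big)^+.
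\end{equation}
This proves (1). In (2), the group $G$ acts on $\PP^1$, and the kernel $G_0$ of $G\to\mathrm{PGL}_2$ has Lie algebra $H^0(\cF)$. Thus $h^0(T_Y)\leqslant 3+h^0(\cF)$, which proves (2).

In (3), the map $G\to\mathrm{PGL}_2$ is onto, and for $\cG=\cF$ the set $I$ contains all pairs which give a positive summand in \eqref{equation:selection}. The summands $1+x_i-x_l$ with $i\leqslant l$ are positive, so $\rk(\cA^1/\cA^2)\geqslant n(n-1)/2$. This rank equals the dimension of the image in $\mathrm{GL}(\cF_y)$ of the stabilizer in $G_0$ of a general point $y$. The image preserves the complete flag formed by the HN terms, so it is a Borel subgroup. Therefore $G_0$ has rank at least $n-1$, and $G$ has rank at least $n$.
\end{proof}

To compare these estimates with $P_n$, put $u:=t_{n-2}\geqslant2$, $t:=t_{n-1}=u(u+1)$ and
$$
v:=(u/s_1,\ldots,u/s_{n-2})\in\ZZ^{n-2},\qquad w:=(2(u+1)v,\,2u),\qquad b:=\tfrac1{2u}(2v,1,1).
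$$
Then $P_n=\PP(w,1,1)$. There are exactly $N(w;m)$ monomials of degree $m$ in its coordinates. Hence
\begin{equation}
\label{equation:Pn}
\dim\Aut(P_n)=3+N(w),\qquad h^0(-K_{P_n})=N(w;2t).
\end{equation}

\begin{lemma}
\label{lemma:numbers}
We have $N(4v,2)<N(w)$ and $N(2v,1,1)<3+N(w)$. If $n\geqslant4$, then both $N(4v,2;4u)$ and $N(v,\frac12,\frac12;u)$ are at most $N(w;2t)$.
\end{lemma}

\begin{proof}
For an integer $m\geqslant0$ put $g(m):=(m+1)(1+(u+2)m)$. Summation over $k\geqslant0$ gives
\begin{align*}
\sum(1+2(u+1)m-2uk)^+&\geqslant g(m),\\
\sum(1+4m-2k)^+&=(2m+1)^2\leqslant g(m),\\
\sum(k+1)(1+2m-k)^+&=g(m)-\tfrac13m(m+1)(3u-4m-2),\\
\sum(k+1)(1+m-k/2)^+&=g(m)-\tfrac13(m+1)(3um-2m^2-m-3).
\end{align*}
For integers $m<0$ all four sums vanish.

Fix $i\leqslant n-2$ and $a\in\ZZ^{n-2}_{\geqslant0}$, and put $m:=v_i-a\cdot v\leqslant u/2$. The first three sums are the contributions of $(i,a)$ to $N(w)$, $N(4v,2)$ and $N(2v,1,1)$, respectively. The first of them is the largest, since $3u-4m-2\geqslant u-2\geqslant0$. The indices $i>n-2$ contribute $2u+2$, $4$ and $8$, respectively. This gives the two strict inequalities.

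For the last assertion put $m:=u-a\cdot v$ and use the first, second and fourth sums. Only the fourth needs comment. As $u\geqslant6$, the concave function $3um-2m^2-m-3$ is positive on $[1,u]$. So this sum exceeds $g(m)$ only for $m=0$, and then by $1$. The $s_i$ are pairwise coprime, so $m=0$ for exactly $n-2$ vectors $a$. On the other hand, for $a=0$ the sum is smaller than $g(u)$ by $\frac13(u+1)(u^2-u-3)>n-2$.
\end{proof}

Applying Proposition~\ref{proposition:jets}(1) with $\lambda=2u$ and with $\lambda=u$, we obtain

\begin{corollary}
\label{corollary:balanced}
If $\beta\prec b$, then $h^0(T_Y)<\dim\Aut(P_n)$. If in addition $n\geqslant4$, then $h^0(-K_Y)\leqslant h^0(-K_{P_n})$.
\end{corollary}

\section{Proof of Theorem~\ref{theorem:main}: slopes on a Mori fiber space}
\label{section:slopes}

From now on $X$ is as in Theorem~\ref{theorem:main}. This section is devoted to the following:

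\begin{proposition}
\label{proposition:slopes}
Let $\pi:Y\to Z$ be a Mori fibration on a model of $X$, with vertical foliation $\cV$ and class $\gamma$. Then $\deg_\gamma\cF\leqslant1-1/t_j$ for every subsheaf $\cF\subset\cV$ of rank $j<d:=\rk\cV$.
\end{proposition}

By Lemma~\ref{lemma:polygon} with $y=(1/s_1,\ldots,1/s_{d-1},1/t_{d-1})$, we may assume that $\cF$ is an HN term of $\cV$ with positive slopes $\beta_1,\ldots,\beta_j$. Then $\cF$ is an algebraic foliation.

Choose a resolution $\mu:W\to Y$ on which $\cF$ is induced by a fibration $f:W\to T$, and whose reduced exceptional divisor $B$ is snc. Let $V$ be a general fiber of $f$. Restrictions to $V$ are indicated by the subscript $V$. Choose an ample $\QQ$-divisor $H$ on $Y$ which differs from $-K_Y$ by a pull-back from $Z$, and denote its pull-backs by the same letter. The divisor $R:=K_W-\mu^*K_Y$ is effective by Lemma~\ref{lemma:model}. Since $V$ is mapped to a point of $Z$, we get
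\begin{equation}
\label{equation:adjoint}
K_V+H_V\sim_{\QQ}R_V\geqslant0,\qquad\mathrm{Supp}\,R_V\subseteq B_V.
\end{equation}

Let $A$ be a general very ample divisor on $T$, and put $D:=\mu_*f^*A$. As $\cF\subsetneq\cV$, the divisor $D$ dominates $Z$. So $D\equiv eH$ over $Z$ for some $e>0$. The effective $\mu$-exceptional divisor $\mu^*D-f^*A$ restricts on $V$ to the nef and big class $eH_V$. Therefore $B_V$ is big.

\begin{lemma}
\label{lemma:threshold}
If $c\geqslant0$ is rational and $K_V+B_V+cH_V$ is pseudo-effective, then $\deg_\gamma\cF\leqslant c$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{theorem:CP} to $\Theta:=B+\frac cmH'$, where $H'\in|m\mu^*H|$ is general and $m$ is large and divisible. We find that $K_{\cF}+cH$ is pseudo-effective. Now intersect with $\gamma$.
\end{proof}

\begin{lemma}
\label{lemma:rank-two}
Proposition~\ref{proposition:slopes} holds for $j\leqslant2$.
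\end{lemma}

\begin{proof}
If $j=1$, then $\deg B_V\geqslant1$ and $\deg H_V\geqslant-\deg K_V$. So Lemma~\ref{lemma:threshold} applies with $c=1/2$.

Let $j=2$, and suppose that $K_V+B_V+\frac56H_V$ is not pseudo-effective. Run the MMP for this divisor. The image of $H_V$ stays nef, so every step is a step of the $(K_V+B_V)$-MMP. We obtain a birational morphism $g:V\to U$ onto a Mori fiber space, and $(U,B_U)$ is dlt. Here the subscript $U$ denotes push-forward. If $U$ were fibered over a curve with general fiber $l$, we would have $B_U\cdot l\geqslant1$, and $H_U\cdot l\geqslant2$ by \eqref{equation:adjoint}. This would give $(K_U+B_U+\frac56H_U)\cdot l>0$. Hence $\rho(U)=1$, and \eqref{equation:adjoint} shows that
\begin{equation}
\label{equation:five}
-(K_U+B_U)-5(R_U+B_U)\quad\text{is ample.}
\end{equation}

Two components of $B_U$ would meet at a smooth point of $U$. For one of them, say $B_0$, we would get $B_U\cdot B_0>1$, while $-(K_U+B_U)\cdot B_0\leqslant1$ by adjunction. This contradicts \eqref{equation:five}. So $B_U$ is irreducible, and $B_U\simeq\PP^1$. Write
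$$
R_U=(a-1)B_U,\qquad-(K_U+B_U)\equiv qB_U,
$$
so that $q>5a\geqslant5$.

We may take $H_V=R_V-K_V$. The negativity lemma gives $g^*H_U\geqslant H_V$, and so
$$
K_V-g^*\big(K_U+(1-a)B_U\big)=K_V+g^*H_U\geqslant R_V\geqslant0.
$$
Hence all log discrepancies of the sub-pair $(U,(1-a)B_U)$ are at least $1$.

At its singular points on $B_U$ the surface $U$ has types $\frac1{r_i}(c_i,1)$, where $B_U$ is given by the first coordinate. Adjunction and the minimal resolution give
$$
qB_U^2=2-\sum(1-1/r_i),\qquad B_U^2\equiv\sum c_i/r_i\pmod{\ZZ}.
$$
Thus there are at most three such points. If there are three, then $(r_i)$ is $(2,2,r)$ or $(2,3,r)$ with $r\leqslant5$. In these cases $B_U^2\geqslant1/\mathrm{lcm}(r_i)$ yields $q\leqslant2$, which is false. So, allowing $r_i=1$, we may assume that there are two points and that $qB_U^2=1/r_1+1/r_2$.

Put $\xi:=r_2/r_1$. By the congruence for $B_U^2$, the vector $(r_2B_U^2,\{\xi\})$ lies in the lattice $\ZZ^2+\ZZ\cdot\frac1{r_1}(c_1,1)$. So it defines a positive integral multiple of a toric divisorial valuation, and the bound on log discrepancies gives
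$$
1\leqslant ar_2B_U^2+\{\xi\}=\frac aq(1+\xi)+\{\xi\}<\frac{1+\xi}5+\{\xi\}.
$$
By symmetry the same inequality holds for $1/\xi$. But it fails on $(0,2/3]$ and on $[1,3/2]$, and one of the numbers $\xi$, $1/\xi$ lies in the union of these intervals. This contradiction shows that Lemma~\ref{lemma:threshold} applies with $c=5/6$.
\end{proof}

This settles case \eqref{case-1} of Proposition~\ref{proposition:slopes}.

\begin{lemma}
\label{lemma:rank-three}
Proposition~\ref{proposition:slopes} holds in case \eqref{case-2}.
\end{lemma}

\begin{proof}
Only $j=3$ remains, and then $Z$ is a point and $H=-K_Y$. Take $S$ as in Theorem~\ref{theorem:elephant}. It is not contracted on $Y$, because $K_Y\not\sim0$. We may assume that $W$ dominates $X$ and that $B+S_W$ is snc, where $S_W$ is the proper transform of $S$. The discrepancies of $(X,S)$ at exceptional divisors are integers greater than $-1$. Hence $|K_W+S_W|\ne\emptyset$, and so $|K_V+S_V|\ne\emptyset$. Also, $H_V-S_V$ is pseudo-effective. By Lemma~\ref{lemma:threshold}, it suffices to prove that $K_V+B_V+cS_V$ is pseudo-effective for every rational $c\in(41/42,1)$.

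Suppose that this fails for some $c$, and run the MMP for this dlt pair. Let $U$ be a general fiber of the resulting Mori fibration. As $B_V$ is big, one of its components survives and is horizontal. Let $E$ be its restriction to $U$, and let $S_U$ be that of the image of $S_V$. The pair $(U,E+cS_U)$ is plt, and the classes of $K_U$, $E$ and $S_U$ are proportional in $\mathrm{Pic}(U)\otimes\QQ$. The divisors $E$ and $-(K_U+E+cS_U)$ are ample, and $K_U+S_U$ is nef. Hence
$$
K_U+E+c_0S_U\sim_{\QQ}0\quad\text{for some } c_0\in(c,1).
$$
If $U$ is a curve, then $\deg E\geqslant1$ and $\deg S_U\geqslant2$, which gives $c_0\leqslant1/2$, a contradiction. So $\dim U\geqslant2$, and $E$ is normal and irreducible.

Along a prime divisor $\Gamma\subset E$, the variety $U$ has a transversal cyclic quotient singularity of some order $m_\Gamma\geqslant1$. The different is $\mathrm{Diff}=\sum(1-1/m_\Gamma)\Gamma$. The coefficient of $\Gamma$ in the $\QQ$-divisor $E|_E$ has denominator exactly $m_\Gamma$, and its coefficient in $S_U|_E$ lies in $\frac1{m_\Gamma}\ZZ$. Consider the orbifold cone
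$$
Q:=\mathrm{Spec}\bigoplus_{k\geqslant0}H^0\big(E,\lfloor kE|_E\rfloor\big).
$$
Away from the vertex it is a Seifert $\mathbb{G}_m$-bundle over $E$, with multiplicity $m_\Gamma$ over $\Gamma$. So $S_U|_E$ pulls back to an integral divisor $S_Q$. Both $K_Q$ and $S_Q$ are $\QQ$-Cartier by the proportionality above.

By the standard criterion for cones (cf. \cite[Sections 3.1, 9.3]{Kollar-book}), the pair $(Q,c'S_Q)$ is klt iff $(E,\mathrm{Diff}+c'S_U|_E)$ is klt and $c'<c_0$. So $Q$ is klt, and the log canonical threshold of $S_Q$ lies in $[c,c_0]$. This contradicts Theorem~\ref{theorem:gap}, applied to $Q$ or to $Q\times\mathbb{A}^1$.
\end{proof}

We turn to case \eqref{case-3}. Here $Y=X$, the base $Z$ is a point, and $H=-K_X$ is Cartier. Put $\eta:=1-\deg_\gamma\cF$.

\begin{lemma}[cf. \cite{BY}]
\label{lemma:integrality}
$\eta\cdot H_V^j\geqslant1$.
\end{lemma}

\begin{proof}
Write $K_{\cF_W}+\Delta=\mu^*K_{\cF}$, where $\cF_W$ is the foliation induced by $f$ and $\Delta$ is supported on $B$. Since $K_{\cF_W}|_V\sim K_V$, formula \eqref{equation:adjoint} gives
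$$
R_V+\Delta_V\equiv\eta H_V.
$$
For a component $E$ of $B$, the number $E_V\cdot H_V^{j-1}$ is a non-negative integer. It is positive for some $E$, as $B_V$ is big. So it suffices to show that every such $E$ has coefficient at least $1$ in $\Delta$.

Such an $E$ dominates $T$, and the map $E\to X\times T$ is generically finite onto its image. Let $z$ be the generic point of $\mu(E)$. The map $X\dashrightarrow T$ is not regular at $z$, for otherwise $E\to\mu(E)$ would be generically finite.

Let $X'\to X$ be the index one cover of $K_{\cF}$ near $z$. Let $E'$ be a divisor over $X'$ which lies above $E$, and let $\OO$ be the local ring of $X'$ at the generic point of the center of $E'$. The determinant of the pulled-back foliation is generated there by a $j$-vector field $\theta$. Take a uniformizer $y$ of $E'$. Take also $g_2,\ldots,g_j\in\OO$ such that $y,g_2,\ldots,g_j$ are coordinates on the leaves near a general point of $E'$. Write
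$$
\theta=\varphi\cdot y\partial_y\wedge\partial_{g_2}\wedge\ldots\wedge\partial_{g_j}.
$$
Then $\mathrm{ord}_{E'}\varphi$ equals $\mathrm{mult}_E\Delta-1$ times the ramification index of $E'$ over $E$.

Suppose that this order is negative. The formula
$$
\delta(h):=\theta(dh,dg_2,\ldots,dg_j)=\varphi\cdot y\partial_yh
$$
defines a derivation of the normal ring $\OO$, and it kills $\CC(T)$. If $h\ne0$ lies in the maximal ideal, then $\mathrm{ord}_{E'}\delta(h)<\mathrm{ord}_{E'}h$. So every non-zero $\delta$-stable ideal of $\OO$ contains a unit. Apply this to the ideal $\{h\in\OO:h\psi\in\OO\}$ for $\psi\in\CC(T)$. We get $\CC(T)\subset\OO\cap\CC(X)=\OO_{X,z}$. Then $X\dashrightarrow T$ is regular at $z$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:leaf}
$\beta_1\cdots\beta_j\cdot H_V^j\leqslant1$.
\end{lemma}

\begin{proof}
We use the graphic neighborhood of Bogomolov and McQuillan \cite{BM}. Let $C\subset X$ be a general complete intersection of divisors of large degree, and put $h:=H\cdot C$. By the Mehta--Ramanathan theorem, $\cF|_C$ has slopes $h\beta_1,\ldots,h\beta_j$.

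Let $\Sigma\subset C\times X$ be the irreducible subvariety whose fiber over a general point of $C$ is the closure of the leaf through that point. By the Frobenius theorem, $\Sigma$ contains a Zariski dense smooth analytic germ along the diagonal $C$, in which $C$ has normal bundle $\cF|_C$. A semistable bundle on $C$ of rank $r$ and slope $\sigma$ has no sections if $\sigma<0$, and at most $r(\sigma+1)$ independent sections otherwise. Therefore
$$
h^0(\Sigma,kH)\leqslant\sum_{l\geqslant0}h^0\big(C,\Sym^l\cF^*\otimes\OO_C(kH)\big)\leqslant\frac{hk^{j+1}}{(j+1)!\,\beta_1\cdots\beta_j}+O(k^j).
$$
As $H$ is nef on $\Sigma$, this means that $\beta_1\cdots\beta_j\,(H^{j+1}\cdot\Sigma)\leqslant h$.

On the other hand, the pull-back to $\Sigma$ of the general divisor $D\equiv eH$ contains the fibers over the $eh$ points of $D\cap C$. Intersecting with $H^j$, we get $H^{j+1}\cdot\Sigma\geqslant h\cdot H_V^j$.
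\end{proof}

The last two lemmas give $\eta\geqslant\beta_1\cdots\beta_j$. We conclude by a classical argument on unit fractions (cf. \cite[Section 5]{Nill}). By induction on the rank, we may assume that the smaller HN terms satisfy Proposition~\ref{proposition:slopes}. If $\eta<1/t_j$, then
$$
(\beta_1,\ldots,\beta_j)\prec(1/s_1,\ldots,1/s_{j-1},\,1/t_{j-1}-\eta).
$$
Convexity of $-\sum\log\beta_i$ now gives $\eta\geqslant(1/t_{j-1}-\eta)/t_{j-1}$, that is, $\eta\geqslant1/t_j$. This contradiction finishes the proof of Proposition~\ref{proposition:slopes}.

\section{Continuation of the proof of Theorem~\ref{theorem:main}: the case of higher Picard number}
\label{section:higher-rank}

Fix a model $Y$ of $X$ with the least possible Picard number. By \eqref{equation:inclusions}, it is enough to prove the inequalities of Theorem~\ref{theorem:main} for $Y$.

\begin{proposition}
\label{proposition:higher-rank}
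If $\rho(Y)\geqslant2$, then there is a movable class $\alpha$ with $-K_Y\cdot\alpha=1$ for which the slopes of $T_Y$ satisfy $\beta\prec b$.
\end{proposition}

\begin{proof}
For each facet of the effective cone choose one fibration $Y_i\to Z_i$ as in Lemma~\ref{lemma:minimal}. We regard its class $\gamma_i$ and its vertical foliation $\cV_i\ne T_Y$ as objects on $Y$.

Let $\cF$ be a foliation. Along a general curve representing $\gamma_i$, the sheaf $\cF/(\cF\cap\cV_i)$ embeds into a trivial bundle. So $\deg_{\gamma_i}\cF\leqslant\deg_{\gamma_i}(\cF\cap\cV_i)$. By Proposition~\ref{proposition:slopes}, the pair $(\cG,\alpha):=(\cV_i,\gamma_i)$ has the following property, for all algebraic foliations $\cF$:
\begin{equation}
\label{equation:property}
\deg_\alpha(T_Y/\cF)\geqslant
\begin{cases}
0&\text{if }\cG\subseteq\cF,\\
1/t_{\rk(\cF\cap\cG)}&\text{if }\cG\not\subseteq\cF.
\end{cases}
\end{equation}

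Starting from $(\cV_1,\gamma_1)$, we enlarge $\cG$ step by step. Let $(\cG,\alpha)$ satisfy \eqref{equation:property}, where $\cG$ is algebraic and $\cV_1\subseteq\cG\ne T_Y$. The divisor of zeros of a non-constant function in $L(\cG)$ is positive on some $\gamma_i$. For this $i$ we have $\cV_i\not\subseteq\cG$, and in particular $i\ne1$. We also have $\cG\not\subseteq\cV_i$. Indeed, otherwise $\CC(Z_i)\subseteq\CC(Z_1)$. Then $\gamma_1$ vanishes on the pull-backs of ample divisors on $Z_i$, and the two facets coincide.

Define $\cG'$ by $L(\cG')=L(\cG)\cap L(\cV_i)$, and put $\alpha':=(\alpha+\gamma_i)/2$. We claim that $(\cG',\alpha')$ satisfies \eqref{equation:property}. This is clear if $\cG'\subseteq\cF$. Otherwise put $j:=\rk(\cF\cap\cG')$, and note that $\cF$ contains at most one of $\cG$ and $\cV_i$.
\begin{itemize}
\item If it contains neither, then $\deg_{\alpha'}(T_Y/\cF)\geqslant1/t_j$.
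\item If it contains one of them, then its intersection with the other is strictly smaller than $\cF\cap\cG'$. So $\deg_{\alpha'}(T_Y/\cF)\geqslant1/(2t_{j-1})\geqslant1/t_j$.
\end{itemize}
This proves the claim. In both cases we also have $\deg_{\alpha'}(T_Y/\cF)\geqslant1/(2t_{n-2})$, because $\cG$ and $\cV_i$ have rank at most $n-1$.

After finitely many steps we reach $\cG=T_Y$. For the resulting class $\alpha$, every algebraic foliation of rank $j<n$ has degree at most $1-\max\{1/t_j,1/(2u)\}=b_1+\ldots+b_j$. It remains to apply Lemma~\ref{lemma:polygon}.
\end{proof}

By Corollary~\ref{corollary:balanced}, both inequalities of Theorem~\ref{theorem:main} hold when $\rho(Y)\geqslant2$, and the first one is strict.

\section{End of the proof of Theorem~\ref{theorem:main}: the case of Picard number one}
\label{section:rank-one}

Now let $\rho(Y)=1$, and let $\beta$ be the slopes of $T_Y$ with respect to the class $\gamma$ of the map to a point. By Proposition~\ref{proposition:slopes} and Lemma~\ref{lemma:polygon},
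\begin{equation}
\label{equation:final}
\beta\prec(1/s_1,\ldots,1/s_{n-1},1/t).
\end{equation}

\begin{proposition}
\label{proposition:rank-one}
Both inequalities of Theorem~\ref{theorem:main} hold for $Y$. If $h^0(T_Y)=\dim\Aut(P_n)$, then $\beta=(1/s_1,\ldots,1/s_{n-1},1/t)$ and Proposition~\ref{proposition:jets}$(3)$ applies.
\end{proposition}

\begin{proof}
If $\beta_n\geqslant1/(2u)$, then $\beta\prec b$, and we are done by Corollary~\ref{corollary:balanced}. So let $\beta_n<1/(2u)$. By \eqref{equation:final} we have $\beta_{n-1}+\beta_n\geqslant1/u$ and $\beta_n\geqslant1/t$. Hence $\beta_{n-1}>\beta_n$ and $\lambda:=2/\beta_n\in(4u,2t]$. The vector $x$ of Proposition~\ref{proposition:jets}(2) satisfies
$$
x\prec x(\lambda):=(\lambda/s_1,\ldots,\lambda/s_{n-2},\,\lambda/u-2).
$$
Here $x(\lambda)$ is affine in $\lambda$, with $x(4u)=(4v,2)$ and $x(2t)=w$. By convexity and Lemma~\ref{lemma:numbers},
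$$
N(x)\leqslant N(x(\lambda))\leqslant N(w),
$$
and the second inequality is strict unless $\lambda=2t$. In the same way $N(x;\lambda)\leqslant N(w;2t)$ for $n\geqslant4$. The first assertion now follows from Proposition~\ref{proposition:jets}(2) and \eqref{equation:Pn}.

In the case of equality we have $\lambda=2t$ and $h^0(T_Y)=3+N(x)=3+N(w)$. Write $x$ as a convex combination of permutations of $w$. The entries of $w$ are distinct even integers. If two different permutations occurred, then some function $1+x_i-x_l$ would be positive on one of them and negative on the other. Jensen's inequality would then be strict for the summand $(1+x_i-x_l)^+$ of $N$. Hence $x=w$.
\end{proof}

For the last two lemmas we assume that $\dim\Aut(X)=\dim\Aut(P_n)$. By what has been proved, $\rho(Y)=1$ and $H^0(X,T_X)=H^0(Y,T_Y)$.

\begin{lemma}
$Y\simeq P_n$.
\end{lemma}

\begin{proof}
By Propositions~\ref{proposition:rank-one} and \ref{proposition:jets}(3), the variety $Y$ is toric and $\Aut^0(Y)$ is non-solvable. As $Y$ is $\QQ$-factorial with $\rho(Y)=1$, its fan has $n+1$ rays, any $n$ of which are linearly independent. Let $d_1\geqslant\ldots\geqslant d_{n+1}$ be the $\gamma$-degrees of the invariant prime divisors.

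Torus-invariant saturated subsheaves of $T_Y$ correspond to subspaces of the Lie algebra of the torus. The degree of such a subsheaf is the sum of the $d_i$ over the rays contained in the subspace. The HN terms are invariant, and there is one of each rank. So $d_i=\beta_i=1/s_i$ for $i<n$, and $d_n+d_{n+1}=1/t$.

Since $\Aut^0(Y)$ is non-solvable, two invariant prime divisors are linearly equivalent (see \cite[Section 4]{Cox}). This forces $d_n=d_{n+1}$. Therefore $Y=P_n/\Lambda$, where $\Lambda$ is a finite subgroup of the torus acting freely in codimension one. By dimension count, $\Lambda$ fixes all vector fields on $P_n$, so all roots of $\Aut(P_n)$ are trivial on $\Lambda$. In the coordinates $y_1,\ldots,y_{n-1},z_0,z_1$ of $\PP(w,1,1)$, the roots include the characters $z_0^{w_i}/y_i$ and $z_1/z_0$. These generate the character lattice, so $\Lambda$ is trivial.
\end{proof}

\begin{lemma}
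$X\simeq P_n$.
\end{lemma}

\begin{proof}
Let $m$ be as in Lemma~\ref{lemma:model}, and let $\mathcal{M}\subseteq|-mK_{P_n}|$ be the image of $|-mK_X|$. Since $X$ and $P_n$ have the same vector fields, $\mathcal{M}$ is $\Aut^0(P_n)$-invariant.

Suppose that $\mathcal{M}$ has a base point. Then it has a torus-fixed one. The two coordinate points of weight $1$ lie in the open orbit, so this base point is the coordinate point of some weight $w_i$. The generator of its local group has positive weights $\{w_l/w_i\}=\{s_i/s_l\}$ for $l\ne i$, together with $1/w_i$ and $1/w_i$. Their sum is
$$
\sum_{l<i}\frac1{s_l}+s_i\Big(\sum_{i<l<n}\frac1{s_l}+\frac1t\Big)=1-\frac1{t_{i-1}}+\frac{s_i}{t_i}=1.
$$
So the base point is the center of a crepant divisor over $P_n$. Then $(P_n,\frac1mM_Y)$ is not canonical, which contradicts Lemma~\ref{lemma:model}.

Thus $\mathcal{M}$ is a basepoint-free system of ample divisors. It defines a finite birational morphism $P_n\to X$, and this is an isomorphism because $X$ is normal.
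\end{proof}

Theorem~\ref{theorem:main} is now proved.

\begin{remark}
\label{remark:conditional}
Conditions \eqref{case-1}--\eqref{case-3} were used only in Proposition~\ref{proposition:slopes}. In case \eqref{case-2} we needed only a divisor $S\in|-K_X|$ with $(X,S)$ plt, so Theorem~\ref{theorem:main} also holds for non-Gorenstein Fano fourfolds which have such a divisor. The same proof works for such $X$ in dimension $n\geqslant5$, provided that Theorem~\ref{theorem:gap} holds in every dimension $j<n$ with $41/42$ replaced by $1-1/t_j$, as predicted by Koll\'ar.
\end{remark}

\end{document}
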